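\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\pf}[1][Proof]{\par\noindent\textbf{#1}\ \ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{Local Rebuilding in Random Planar Graphs\\ with Degree Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dowden's thesis classifies the probabilities that a uniform random planar graph is connected, has a given component, or has a given subgraph. It does so first for a prescribed number of edges, and then for bounds on the minimum and maximum degrees.

We give a short proof of both classifications. The separator theorem provides every planar graph with linearly many bounded vertex sets whose boundaries are comparatively small, and we rebuild one such set at a time. No estimate for the number of planar graphs is needed.
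\end{abstract}

\section{Introduction}

\subsection*{Random Planar Graphs}

Let $\cP(n,m)$ be the set of simple planar graphs on $[n]=\{1,\ldots,n\}$ with $m$ edges. Let $\cP(n,d_1,d_2,D_1,D_2)$ be the set of simple planar graphs $G$ on $[n]$ with $d_1\le\delta(G)\le d_2$ and $D_1\le\Delta(G)\le D_2$. Uniformly random members of these sets are written $P_{n,m}$ and $P_{n,d_1,d_2,D_1,D_2}$. The parameters may depend on $n$, which tends to infinity through values for which the set is non-empty.

A connected graph $H$ is a tree, \emph{unicyclic} or \emph{multicyclic} according as $e(H)$ is less than, equal to or greater than $|H|$. We call a probability \emph{intermediate} if its $\liminf$ is positive and its $\limsup$ is less than $1$.

\subsection*{Summary of Results}

The main results of Dowden's thesis are summarised in Sections 2 and 12 of \cite{dow}. We shall prove both summaries.

\begin{Theorem}\label{mainI}
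Let $H$ be a fixed connected planar graph, and suppose $\liminf m/n>0$. The probabilities that $P_{n,m}$ has a component isomorphic to $H$, and that it is connected, behave as follows (`int.' means intermediate, and brackets refer to the theorems below).
\begin{center}\upshape\footnotesize
\begin{tabular}{c|c|c|c||c}
 & tree & unicyclic & multicyclic & connected\\ \hline
$\varlimsup\frac mn\le1$ & $\to1$ (\ref{low}) & int.\ (\ref{low}, \ref{up}) & $\to0$ (\ref{up}) & $\to0$ (\ref{low})\\
$1<\varliminf\frac mn\le\varlimsup\frac mn<3$ & int.\ (\ref{conn}, \ref{mid}) & int.\ (\ref{conn}, \ref{mid}) & int.\ (\ref{conn}, \ref{mid}) & int.\ (\ref{conn}, \ref{mid})\\
$\frac mn\to3$ & $\to0$ (\ref{conn}) & $\to0$ (\ref{conn}) & $\to0$ (\ref{conn}) & $\to1$ (\ref{conn})
\end{tabular}
\end{center}
The probability that $P_{n,m}$ has a subgraph isomorphic to $H$ behaves as follows.
\begin{center}\upshape\footnotesize
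\begin{tabular}{c|c|c|c}
 & tree & unicyclic & multicyclic\\ \hline
$\varlimsup\frac mn<1$ & $\to1$ (\ref{low}) & int.\ (\ref{low}, \ref{girth}) & $\to0$ (\ref{girth})\\
$\frac mn\to1$ & $\to1$ (\ref{low}) & $\to1$ (\ref{uni}) & no claim, as in \cite{dow}\\
$\varliminf\frac mn>1$ & $\to1$ (\ref{sub}) & $\to1$ (\ref{sub}) & $\to1$ (\ref{sub})
\end{tabular}
\end{center}
\end{Theorem}

\begin{Theorem}\label{mainII}
Suppose that $D_1$ is bounded and $D_2\ge3$, and let $H$ be a fixed connected planar graph with $\Delta(H)\le D_2$. The following hold for $P_{n,d_1,d_2,D_1,D_2}$, each condition being assumed for all large $n$.
\begin{itemize}
\item[(a)] The probability of being connected is $0$ if $d_2=0$, and is otherwise intermediate.
\item[(b)] Suppose $\delta(H)\ge d_1$. The probability of a component isomorphic to $H$ is $1$ if $d_2=0$ and $|H|=1$, and is otherwise intermediate.
\item[(c)] The probability of a subgraph isomorphic to $H$ is intermediate if $\delta(H)=D_2$. If $\delta(H)<D_2$ then it tends to $1$, except that it is $0$ when $d_1=D_2=4$ and no $4$-regular planar graph contains $H$.
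\end{itemize}
\end{Theorem}

Like the thesis, we obtain several components simultaneously and, in Theorems~\ref{sub} and~\ref{bsub}, linearly many disjoint induced copies with exponentially small failure probability. Our copies may also be required to preserve the order of the labels, since a random relabelling gives this property to disjoint copies of $H$ independently, each with probability at least $1/|H|!$. We do not reprove the auxiliary estimates of \cite{dow}, its partial results outside the two summaries, or its algorithm for subgraphs of $4$-regular graphs.

\subsection*{Overview}

Earlier work is discussed in Section~\ref{prev}, and Section~\ref{ground} contains the groundwork for both models. Part~I proves Theorem~\ref{mainI}, and Part~II proves Theorem~\ref{mainII}. The name `Proposition' is kept for the one result that we quote. Otherwise we use only textbook facts: Euler's formula, the extension of a plane graph to a triangulation, and the $3$-connectivity of triangulations.

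Throughout, $n$ is large, and implied constants may depend on whatever has been declared fixed. We write $\kappa(G)$ for the number of components, $N_G[S]$ for a vertex set $S$ together with its neighbours, and $N_G(S)$ for $N_G[S]\setminus S$.

\section{Previous Results}\label{prev}

McDiarmid, Steger and Welsh \cite{msw} showed that the unconstrained random planar graph typically has linearly many `appearances' (pendant copies) of any connected planar graph. Their proof first finds a growth constant, and then contradicts it by attaching linearly many new copies. Gerke, McDiarmid, Steger and Wei\ss l \cite{gmsw} extended this to $P_{n,\lfloor qn\rfloor}$, and Gim\'enez and Noy \cite{gn} obtained precise asymptotics.

The proofs in \cite{dow}, and in the journal versions \cite{dow1,dow2}, build on this method. Theorem~\ref{mainI} there rests on the continuity of the growth function and uniform convergence to it \cite{gmsw}. It also needs a second appearance theorem for $m/n$ near $3$, a theorem on pendant edges, and enumerative bounds for $\kappa(P_{n,m})$. Theorem~\ref{mainII} needs new growth constants and two more appearance theorems, for the regular and non-regular cases. The treatment of surfaces by Dowden, Kang and Spr\"ussel \cite{dks} also passes through two appearance theorems, and refers to the thesis for several other steps. Generating functions give sharper results in particular cases, such as sparse graphs \cite{kl} and cubic graphs \cite{nrr}.

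Our proof avoids growth constants and appearance theorems. It keeps $n$ fixed and alters only boundedly many edges at a time. One construction (Lemma~\ref{rebuild}) covers the whole range $(1+\epsilon)n\le m\le3n-6$, and another (Lemma~\ref{repair}) covers regular and non-regular graphs together.

Inserting a pattern by a local alteration is the idea behind Madras's pattern theorem for lattice clusters \cite{mad}, where the lattice supplies the boxes to be altered. We shall obtain substitutes for these boxes from the following standard form of the separator theorem. It results from applying the usual form recursively, and a short proof of that form is in \cite{ast}.

\begin{Proposition}[Lipton and Tarjan \cite{lt}]\label{sep}
For every $\gamma>0$ there is a $K$ such that every planar graph on $n$ vertices has a set of at most $\gamma n$ vertices whose removal leaves no component of order greater than $K$.
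\end{Proposition}

Several of the smaller steps are borrowed. Lemma~\ref{cascade} is a variant of the connectivity argument of \cite{msw}, and Lemma~\ref{add} is a weak form of a result of Gerke and McDiarmid \cite{gm}. The cut-edge count in Theorem~\ref{conn} and the ways of redistributing edges in Theorems~\ref{low}--\ref{uni} come from \cite{dow}. So does the device of making a multigraph simple by inserting small regular graphs into its edges (Section~17 there, partly joint with Addario-Berry).

\section{Patches \& Rebuilding}\label{ground}

In this section we shall find many places at which a planar graph can be altered, and then prove two counting lemmas that turn alterations into probabilities.

\begin{Lemma}\label{patch}
For every $\eta\in(0,1)$ there is a $K$ such that every sufficiently large triangulation $T$ has disjoint connected vertex sets $S$, covering all but at most $\eta|T|$ vertices, each of which satisfies
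\[
|S|\le K\qquad\text{and}\qquad 3\le|N_T(S)|\le\eta|S|.
\]
\end{Lemma}
\pf Let $Z$ be given by Proposition~\ref{sep} with $\gamma=\eta^2/7$, and let $S_1,\ldots,S_p$ be the components of $T-Z$. Each has at least three neighbours, since $T$ is $3$-connected and $|S_i|+|Z|<|T|$. Contracting every $S_i$ and ignoring the edges inside $Z$ gives a simple planar bipartite graph with $b=\sum_i|N_T(S_i)|$ edges. Thus $3p\le b\le2(p+|Z|)$, and so $b\le6|Z|$. Discard the $S_i$ with $|N_T(S_i)|>\eta|S_i|$. Together with $Z$, they contain at most $b/\eta+|Z|\le\eta|T|$ vertices.\done

We call these sets the \emph{patches} of $T$. There are $\Omega(|T|)$ of them, and each has at least $3/\eta$ vertices. In each application we first fix a small $\eta$, which determines $K$.

\begin{Definition}
A \textbf{cell} of a graph $G'$ is a connected vertex set $S$ with $|N_{G'}[S]|\le3K$. We say that $G$ is \textbf{rebuilt at $S$} to give $G'$ if $S$ is a cell of $G'$, and the two graphs differ only in edges with both ends in $N_{G'}[S]$.
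\end{Definition}

A cell can be grown from any of its vertices by adding one neighbour at a time, with at most $3K$ choices per step. Also, $N_{G'}[S]$ is connected in $G'$. We therefore have:
\begin{itemize}
\item[(R1)] Each vertex of $G'$ lies in $O(1)$ cells, and given $G'$ and $S$ there are $O(1)$ possibilities for $G$. In particular, $G'$ results from $O(n)$ rebuildings.
\item[(R2)] Rebuilding unites the components of $G$ that meet $N_{G'}[S]$, and leaves the others unchanged.
\end{itemize}

Let $X_H(G)$ be the largest number of vertex-disjoint induced copies of $H$ in $G$. Inserting or deleting an edge changes it by at most $1$.

\begin{Lemma}\label{many}
Fix a graph $H$, and let $\mathcal G$ be a non-empty set of graphs on $[n]$. Suppose that each member has $\Omega(n)$ sets $S$ at which it can be rebuilt to give a member with an induced copy of $H$ inside $S$. Then, for some constant $c>0$, a uniformly random member has $X_H\ge cn$ with probability $1-e^{-\Omega(n)}$.

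The same holds with vertices of a specified degree in place of induced copies of $H$.
\end{Lemma}
\pf Write $X=X_H$. A rebuilding changes $X$ by at most some constant $L$. Any cell of $G'$ containing an induced copy of $H$ meets a fixed largest family of disjoint induced copies. So, by (R1), $G'$ results from $O(X(G'))$ of our rebuildings. Counting those that start from a graph with $X\le k$, we find a constant $C$ such that
\begin{equation}\label{step}
\PP[X\le k]\le\frac{C(k+L)}{n}\,\PP[X\le k+L]\qquad\text{for all }k\ge0.
\end{equation}
Starting from $k=n/(4C)$, we can apply this $\lfloor n/(4CL)\rfloor$ times with the factor at most $1/2$. The proof is the same when $X$ counts the vertices of a specified degree.\done

\begin{Lemma}\label{cascade}
Let the random variable $X$ take finitely many values, all non-negative integers. Suppose that $\EE[X\mathbf 1_{X\le k+1}]\le\lambda\PP[X\le k]$ for all integers $k\ge0$. Then $\EE[X]\le\lambda$ and $\PP[X=0]\ge\frac12(1+\lambda)^{-2\lambda}$.
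\end{Lemma}
\pf Taking $k$ large gives $\EE[X]\le\lambda$, so $\PP[X\le2\lambda]\ge1/2$ by Markov's inequality. The hypothesis also gives $\PP[X\le k+1]\le(1+\lambda)\PP[X\le k]$, which we apply $\lfloor2\lambda\rfloor$ times.\done

By double-counting, the hypothesis holds for a uniformly random member of a class if every $G$ has at least $aX(G)$ alterations within the class that lower $X$, and every graph results from at most $\lambda a$ of them.

\part{A Prescribed Number of Edges}

\section{General Subgraphs}

We begin with graphs that have substantially more edges than vertices. We shall see that many patches have edges to spare, and that any fixed planar graph can be built inside such a patch. Isolated vertices are left out of the count, which will help in Theorem~\ref{uni}.

\begin{Lemma}\label{rich}
Fix $\epsilon>0$ and $0<\eta\le\epsilon/12$. Let $G\in\cP(n,m)$ have at most $m-\epsilon n$ non-isolated vertices, and let $T$ be a triangulation on these vertices containing the edges of $G$. Then $\Omega(n)$ patches $S$ of $T$ are \textbf{rich}, meaning that at least $(1+\epsilon/2)|S|$ edges of $G$ meet $S$.
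\end{Lemma}
\pf Lemma~\ref{patch} applies, since $|T|\ge m/3\ge\epsilon n/3$. The vertices of $T$ outside the patches span at most $3\eta n\le\epsilon n/4$ edges. The patches that are not rich meet at most $|T|+\epsilon n/2\le m-\epsilon n/2$ edges of $G$. Hence at least $\epsilon n/4$ edges meet rich patches, and each patch meets at most $3|N_T[S]|\le6K$ edges.\done

\begin{Lemma}\label{rebuild}
Fix $\epsilon>0$ and a planar graph $H$. Let $G\in\cP(n,m)$ have at most $m-\epsilon n$ non-isolated vertices, and let $m'\in\{m-1,m\}$. Then there are $\Omega(n)$ sets $S$ at which $G$ can be rebuilt to give a member of $\cP(n,m')$ with an induced copy of $H$ inside $S$.
\end{Lemma}
\pf[Sketch of Proof] We alter the triangulation $T$ around a rich patch so that it contains $H$. All triangulations of the same order have the same size, so there is room for as many edges as before.

\smallskip
\pf[Full Proof] We may assume that $H$ is a triangulation. Indeed, extend it to a triangulation with at least four vertices. Take in turn each added edge with both ends in $H$, subdivide it, and join the new vertex to the third vertices of the two adjoining faces. The result is a triangulation in which $H$ is induced.

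Take $T$ and a rich patch $S$ from Lemma~\ref{rich}, and put $U=N_T[S]$. In a drawing of $T$, contract $S$ to one of its vertices $z$, discarding loops and repeated edges. Return the other vertices of $S$ inside a face at $z$: let $|H|$ of them form a copy of $H$ joined to $z$ by one edge, and make the rest leaves at $z$. Call the edges of this copy and the edges at $z$ \emph{essential}. Now extend the drawing to a triangulation $T'$.

A vertex of $T$ outside $U$ has kept all its triangular faces, and so has the same edges in $T'$ as in $T$. Since $e(T')=e(T)$, it follows that
\[
e(T'[U])=e(T[U])\ge e(G[U]).
\]
On the other hand, $|S|\ge3/\eta$, so for small $\eta$ the number of essential edges is at most
\[
(1+\eta)|S|+e(H)\le(1+\epsilon/2)|S|-1\le e(G[U])-1.
\]
We can therefore replace the edges of $G[U]$ by a set of edges of $T'[U]$ that includes the essential ones and brings the total to $m'$. All edges of the new graph lie in $T'$, so it is planar. In it, $S$ is connected and $N[S]=U$, so we have a rebuilding at $S$. The copy of $H$ is induced because $H$ is maximal planar.\done

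Lemmas~\ref{many} and~\ref{rebuild} immediately give:

\begin{Theorem}\label{sub}
Fix $\epsilon>0$ and a planar graph $H$, and let $m\ge(1+\epsilon)n$. Then there is a constant $c>0$ such that $X_H(P_{n,m})\ge cn$ with probability $1-e^{-\Omega(n)}$.
\end{Theorem}

\section{Connectivity}

We shall next join two components by an edge, and use Lemma~\ref{rebuild} to dispose of an edge elsewhere. Every vertex has at least $\kappa(G)-1$ vertices outside its component, so in a graph $G$ of order $n$
\begin{equation}\label{pairs}
\text{at least $n(\kappa(G)-1)/2$ pairs of vertices lie in different components.}
\end{equation}
Joining such a pair preserves planarity.

\begin{Theorem}\label{conn}
Fix $\epsilon>0$ and let $m\ge(1+\epsilon)n$. Then $P_{n,m}$ is connected with probability $\Omega(1)$, and $\EE[\kappa(P_{n,m})-1]=O(3-m/n)$. In particular, the probability of being connected tends to $1$ if $m/n\to3$.
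\end{Theorem}
\pf Put $X=\kappa-1$, and let $q_k(m)$ count the graphs in $\cP(n,m)$ with $X\le k$. By Lemma~\ref{rebuild} and (R2), each graph counted by $q_k(m+1)$ has $\Omega(n)$ rebuildings that give graphs counted by $q_k(m)$. So $q_k(m+1)=O(q_k(m))$ uniformly in $k$, by (R1).

Suppose that a graph in $\cP(n,m+1)$ has $b$ cut-edges. Deleting them leaves more than $b$ components, and a component of order $s$ has at most $3s-3$ edges. Thus $m-b\le3n-3b$, or $b\le(3n-m)/2$. An edge inserted between components becomes a cut-edge and lowers $X$, so (\ref{pairs}) gives
\[
\sum_{G\in\cP(n,m):\,X(G)\le k+1}\frac{nX(G)}2\ \le\ \frac{3n-m}2\,q_k(m+1).
\]
Hence Lemma~\ref{cascade} applies with $\lambda=O(3-m/n)$.\done

\section{Components I: Lower Bounds}

We shall now construct components, first from a rich patch (Theorem~\ref{mid}) and then, for sparser graphs, from vertices collected one at a time (Theorem~\ref{low}).

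These constructions end by inserting $j$ edges to restore the total to $m$, where $j$ is bounded but depends on the earlier choices. When counting, we keep only the most frequent value of $j$. This loses a constant factor and allows us to treat $j$ as fixed.

\begin{Theorem}\label{mid}
Fix $\epsilon>0$ and a planar graph $F$, not necessarily connected, and let $(1+\epsilon)n\le m\le(3-\epsilon)n$. With probability $\Omega(1)$, $P_{n,m}$ is the disjoint union of a copy of $F$ and a connected graph.
\end{Theorem}
\pf Take a connected $G\in\cP(n,m)$ and one of its $\Omega(n)$ rich patches $S$. Identify $S$ to a single vertex $z\in S$, discarding loops and repeated edges. The graph stays connected, and it stays planar because $S$ is connected in $T$. Build a separate copy of $F$ on other vertices of $S$, and make the remaining ones leaves at $z$.

At most $(1+\eta)|S|+e(F)$ edges now meet $S$, so for small $\eta$ we have lost $j$ edges, where $0\le j\le6K$. Insert $j$ edges outside the copy of $F$, one at a time. By extending to a triangulation, we see that each has at least $3(n-|F|)-6-m=\Omega(n)$ possible positions.

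Each $G$ thus has $\Omega(n^{j+1})$ alterations. Given the outcome, we can see the copy of $F$, and there are $O(n^{j+1})$ possibilities for $z$ and the inserted edges. All other changes took place inside the bounded set $V(F)\cup N[z]$. So the number of distinct outcomes is at least a constant times the number of connected graphs, and Theorem~\ref{conn} completes the proof.\done

For the sparse range we need two elementary lemmas.

\begin{Lemma}\label{add}
In a planar graph with $n$ vertices and at most $(1+o(1))n$ edges, there are $\omega(n)$ ways to insert an edge while preserving planarity.
\end{Lemma}
\pf If $\kappa\ge\sqrt n$, use (\ref{pairs}). Otherwise, a drawing has $f=o(n)$ faces by Euler's formula. Assign each vertex to an incident face. By convexity, at least $n^2/(2f)-n/2=\omega(n)$ pairs are assigned to a common face, and at most $3n$ of them are already edges.\done

\begin{Lemma}\label{free}
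Fix $\epsilon>0$ and $h\ge1$. A planar graph on a subset of $[n]$ with at least $\epsilon n$ edges has $\Omega(n^h)$ alterations that remove $h$ vertices, change $O(1)$ edges, and leave a planar graph with at least $h$ fewer edges. Given the outcome and the set of removed vertices, there are $O(n^h)$ possibilities for the original graph and the alteration.
\end{Lemma}
\pf By iterating (with $\epsilon/2$ in place of $\epsilon$), it is enough to take $h=1$. Call a vertex \emph{high} if its degree exceeds $M=108/\epsilon$, and \emph{low} otherwise. There are at most $6n/M$ high vertices, so they span at most $\epsilon n/6$ edges, which we call \emph{heavy}.

Fix a drawing, and choose an edge $xv$ with $x$ low. If $v$ is low, put $y=v$. If $v$ is high, let $vy$ be the edge following $vx$ clockwise around $v$; then $y$ is low unless $vy$ is heavy. Each heavy edge rules out itself and at most two other edges. So at least $\epsilon n/2$ choices give distinct low vertices $x,y$ that lie on a common face and are adjacent or have a common neighbour.

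Merge $y$ into $x$ across that face, discarding loops and repeated edges. This preserves planarity and loses at least one edge. To reverse it we choose $x$, in at most $n$ ways. As $x$ now has degree at most $2M$, there are $O(1)$ ways to split it and to recover the chosen edge.\done

We refer to such an alteration as \emph{freeing} $h$ vertices.

\begin{Theorem}\label{low}
Fix $\epsilon>0$ and a graph $F$ with no multicyclic component, and let $\epsilon n\le m\le(1+o(1))n$. The probability that some union of components of $P_{n,m}$ is isomorphic to $F$ is $\Omega(1)$. It tends to $1$ if $F$ is a forest.
\end{Theorem}
\pf Let $\mathcal A_F\subseteq\cP(n,m)$ be the event in question. We use induction on $\kappa(F)$, starting from the graph with no vertices. Let $H$ be a component of $F$, of order $h$, and put $F_0=F-V(H)$.

Given $G\in\mathcal A_{F_0}\setminus\mathcal A_F$, set aside components forming a copy of $F_0$. Free $h$ vertices from the remainder, and build a component $H$ on them. Then restore the total to $m$ by inserting $j\ge h-e(H)\ge0$ edges into what is left of the remainder. By Lemma~\ref{add}, each has $\omega(n)$ possible positions.

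The outcome lies in $\mathcal A_F$. It has $O(1)$ components isomorphic to $H$, since $G$ did and only $O(1)$ edges have changed. So there are $O(1)$ possibilities for the freed set, and each outcome arises $O(n^{h+j})$ times. Hence $|\mathcal A_{F_0}\setminus\mathcal A_F|=O(|\mathcal A_F|)$. If $H$ is a tree then $j\ge1$, and the bound improves to $o(|\mathcal A_F|)$. Both claims follow.\done

\section{Components II: Upper Bounds}

For $m\ge(1+\epsilon)n$, the upper bounds that we need are contained in Theorem~\ref{conn}. For smaller $m$, we shall take edges from a component and use one of them to attach it to the rest of the graph.

\begin{Theorem}\label{up}
Fix $k$ and let $m\le(1+o(1))n$. With probability $1-o(1)$, $P_{n,m}$ has no multicyclic component of order at most $k$. With probability $\Omega(1)$, it has no unicyclic component of order at most $k$.
\end{Theorem}
\pf Given such a multicyclic component, delete two edges outside a spanning tree of it, join it to an outside vertex, and insert one more edge anywhere. By Lemma~\ref{add} there are $\omega(n^2)$ ways to do this. Each outcome arises $O(n^2)$ times, since the two new edges determine the component up to two possibilities. This proves the first claim.

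Let $X$ count the unicyclic components of order at most $k$. Choose one, delete an edge of its cycle, and join it to an outside vertex. This lowers $X$, and can be done in at least $(n-k)X$ ways. Each outcome arises $O(n)$ times, so Lemma~\ref{cascade} applies with $\lambda=O(1)$.\done

\section{Unicyclic \& Multicyclic Subgraphs}

The remaining entries of Theorem~\ref{mainI} concern subgraphs with cycles. We treat $\limsup m/n<1$ first, and then $m/n\to1$.

\begin{Theorem}\label{girth}
Fix $\epsilon>0$ and $k$, and let $m\le(1-\epsilon)n$. Then $P_{n,m}$ contains a given multicyclic graph with probability $O(1/n)$, and has no cycle of length at most $k$ with probability $\Omega(1)$.
\end{Theorem}
\pf Given a copy of a fixed graph with $h$ vertices and $e$ edges, delete its edges. Then insert $e$ edges one at a time, each between two different components. There are always at least $\epsilon n$ components, so by (\ref{pairs}) we have $\Omega(n^{2e})$ choices. Each outcome arises $O(n^{e+h})$ times, which proves the first claim.

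Let $X=X_3+\cdots+X_k$, where $X_\ell$ counts the cycles of length $\ell$. Applied to one of these cycles, the alteration lowers $X$, as the new edges lie on no cycle. Here $e=h$, so $\EE[X_\ell\mathbf 1_{X\le i+1}]=O(\PP[X\le i])$ for all $i\ge0$. Now sum over $\ell$ and use Lemma~\ref{cascade}.\done

\begin{Theorem}\label{uni}
Fix $t$ and a unicyclic graph $H$, and let $m/n\to1$. Then $\PP[X_H(P_{n,m})\le t]\to0$.
\end{Theorem}
\pf Let $h=|H|$, fix $\gamma>0$, and consider the graphs with $X_H\le t$. Those with at least $\gamma n$ isolated vertices satisfy Lemma~\ref{rebuild} with $\epsilon=\gamma/2$. By the count that gave (\ref{step}), they form a proportion $o(1)$ of $\cP(n,m)$.

In each of the others, free $h+1$ vertices, losing $h+1+j$ edges, and insert $j$ edges among the vertices that were not freed. Build $H$ on $h$ of the freed vertices, join it by one edge to any vertex that was not freed, and leave the last vertex isolated. The outcome is in $\cP(n,m)$, and we had $\Omega(n^{h+2+j})$ choices.

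The outcome has $X_H=O(1)$, and the new copy is a cell (with $K=h$). So there are $O(1)$ possibilities for this copy, as in Lemma~\ref{many}. There are at most $\gamma n+O(1)$ possibilities for the isolated vertex, and then $O(n^{h+1+j})$ for everything else. These constants do not depend on $\gamma$. Hence $\limsup\PP[X_H\le t]=O(\gamma)$, and $\gamma$ was arbitrary.\done

This completes the proof of Theorem~\ref{mainI}.

\part{Bounds on the Degrees}

\section{Restoring the Degrees}\label{restore}

Until Section~\ref{general}, we work in the set $\cQ$ of planar graphs on $[n]$ with all degrees in $[d,D]$, where $D\ge3$. We assume that $\cQ$ is non-empty, so $d\le5$, and $Dn$ is even if $d=D$. Our constants will not depend on $d$ or $D$. We shall again contract a patch and expand it differently, this time keeping control of the degrees.

If $d=D=4$, put $r=4$. Otherwise $[d,D]$ contains $3$ or $5$, and we let $r$ be such a value. A \emph{bead} is the $r$-regular graph of the tetrahedron, octahedron or icosahedron with one edge $ab$ removed. Its order divides $12$. To \emph{thread} a bead on an edge or loop $xy$ is to replace $xy$ by the bead and the edges $xa$ and $by$. This preserves planarity, connectivity and all existing degrees, and the new vertices have degree $r$.

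\begin{Lemma}\label{repair}
Let $J$ be a planar multigraph with a vertex $z$ that carries no loop, and with all other degrees in $[d,D]$. Let $\ell$ edges be marked, including those at $z$, so that the unmarked edges form a simple graph. Suppose $n-|J|\ge50\ell+600$. Then, by replacing $z$ with a connected graph and threading a bead on each marked edge, we can obtain a simple planar graph of order $n$ with all degrees in $[d,D]$.
\end{Lemma}
\pf Choose $q\in[\ell+3,\ell+14]$ with $|J|-1+q\equiv n\pmod{12}$. In a drawing, replace $z$ by a small $q$-cycle, letting the edges at $z$ end at distinct vertices of it. Bring each vertex of the cycle up to degree $r$ with half-edges pointing into the cycle.

If $d=D$, the degree sum has the parity of $Dn$, so the number of half-edges is even. If $d<D$, then $r-1$ or $r+1$ lies in $[d,D]$. We can then make the number even, if necessary, by removing or adding a half-edge at a vertex of the cycle with no outside edge. Join the half-edges in consecutive pairs around the cycle, which creates no crossings.

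Thread a bead on each marked edge and on each of the at most $3q$ new edges. The graph is now simple, and has order at most $|J|+q+12(\ell+3q)\le n$. Its order is congruent to $n$ modulo the order of a bead, so further beads along the cycle bring it to exactly $n$.\done

The lemma will always be used in the following way. Given $G\in\cQ$, extend it to a triangulation and choose one of the $\Omega(n)$ patches $S$. In $G$, identify $S$ to a vertex $z$, delete the loops, and reduce any set of more than five parallel edges to five. Call the resulting planar multigraph $J_S$, and mark the edges at $z$. There are at most $5\eta|S|$ of them, and all degrees other than that of $z$ remain in $[d,D]$ because $d\le5$.

We shall then modify $J_S$ using a number of extra vertices and marked edges that is bounded independently of $\eta$. Since $n-|J_S|=|S|-1$ and $|S|\ge3/\eta$, Lemma~\ref{repair} applies when $\eta$ is small. Labelling the vertices outside $G-S$ with the elements of $S$ gives a member of $\cQ$. We call this last stage \emph{repairing}.

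\section{Connectivity \& Components}

Repairing unites everything that was attached to $z$. We shall use this to prove that our graph is often connected, and then to split off any admissible set of components.

\begin{Theorem}\label{bcpt}
Fix a planar graph $F$, possibly with no vertices, whose degrees all lie in $[d,D]$. With probability $\Omega(1)$, a uniformly random member of $\cQ$ is the disjoint union of a copy of $F$ and a connected graph.
\end{Theorem}
\pf First let $F$ have no vertices, and put $X=\kappa-1$. Given $G$, choose a patch $S$ and a component $C$ that does not contain the least vertex of $S$. There are $\Omega(nX(G))$ choices. If $C$ meets $S$, leave $J_S$ as it is. Otherwise, replace an edge $xy$ of $C$ by marked edges $xz$ and $zy$ or, if $C$ is a single vertex, join it to $z$ by a marked edge. This preserves planarity, as it glues two planar graphs at one vertex. Now repair.

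We have rebuilt $G$ at $S$, and the new $N[S]$ meets both $C$ and another component of $G$. So $X$ has decreased, by (R2). Each outcome arises $O(n)$ times, by (R1) and because $C$ meets $N[S]$. Lemma~\ref{cascade} shows that $\Omega(|\cQ|)$ members of $\cQ$ are connected.

For general $F$, take a connected $G$ and any of its $\Omega(n)$ patches $S$. Add a disjoint unmarked copy of $F$ to $J_S$, and repair. The outcome has the required form, and it determines the copy of $F$. The rest of $S$ is a cell, so there are $O(n)$ possibilities for $S$, and then $O(1)$ for $G$. Hence there are $\Omega(|\cQ|)$ distinct outcomes.\done

\section{Subgraphs}

To obtain a given subgraph, we only have to attach it to $z$ before repairing.

\begin{Theorem}\label{bsub}
Fix a planar graph $H$ with $\Delta(H)\le D$ and no $D$-regular component. If $d=D=4$, suppose also that some $4$-regular planar graph contains $H$. Then there is a constant $c>0$ such that, with probability $1-e^{-\Omega(n)}$, a uniformly random member of $\cQ$ has $X_H\ge cn$ and has a vertex of degree $\max\{d,1\}$.
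\end{Theorem}
\pf Add each component $H'$ of $H$ to $J_S$ as follows.

If $r$ is odd, join $z$ to a vertex of $H'$ of degree less than $D$. Then, for as long as some vertex of $H'$ has degree less than $d$, join it to a new vertex carrying $(r-1)/2$ loops.

If $r=4$, take a fixed connected $4$-regular planar graph containing $H'$. It has an edge $xy$ outside $H'$, since $H'$ is not $4$-regular. Add this graph, with $xy$ replaced by $xz$ and $zy$.

Mark all the added edges and loops except the edges of $H$, and repair. This rebuilds $G$ at $S$. The copy of $H$ inside $S$ is induced, because every other edge at its vertices has received a bead. So Lemma~\ref{many} gives the first claim. When $H$ is a single vertex, the construction gives that vertex degree $\max\{d,1\}$, and so Lemma~\ref{many} gives the second claim too.\done

\section{General Bounds}\label{general}

It remains to impose the conditions $\delta\le d_2$ and $\Delta\ge D_1$.

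\begin{Theorem}\label{gen}
Suppose that $D_1$ is bounded and $D_2\ge3$, and put $d=d_1$ and $D=D_2$. Then Theorem~\ref{bsub} holds with $\cP=\cP(n,d_1,d_2,D_1,D_2)$ in place of $\cQ$. So does Theorem~\ref{bcpt}, provided that $F$ has an isolated vertex when $d_2=0$.
\end{Theorem}
\pf All but a proportion $e^{-\Omega(n)}$ of the graphs in $\cQ$ have $\delta\le\max\{d,1\}$ and $\Delta\ge D_1$. The first inequality comes from Theorem~\ref{bsub}. The second is automatic if $D_1\le d$. Otherwise $d<D_1\le D$, and it follows from the same theorem with $H=K_{1,D_1}$.

Such a graph belongs to $\cP$ if $d_2>0$ or if it has an isolated vertex. So $\cP$ contains $\Omega(|\cQ|)$ of the graphs given by Theorem~\ref{bcpt}. Since $\cP\subseteq\cQ$, this transfers Theorem~\ref{bcpt}. It also shows that $|\cP|=\Omega(|\cQ|)$, which transfers Theorem~\ref{bsub}.\done

\pf[Proof of Theorem~\ref{mainII}] The cases in which a probability is exactly $0$ or $1$ are immediate from the definitions. For the others we use Theorem~\ref{gen}.

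For (a), take $F$ first to have no vertices, and then to be an $r$-regular planar graph. For (b), take $F$ first to be $H$, and then to have no vertices, adding an isolated vertex in both cases if $d_2=0$. For (c), if $\delta(H)=D_2$ then every copy of $H$ is a component, so (b) applies. If $\delta(H)<D_2$, the conclusion is that of Theorem~\ref{bsub}.\done

\end{document}
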